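\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\Rm}{\mathbb R}
\newcommand{\sk}{{\rm k}}
\newcommand{\dd}{\mathrm d}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\sx}{\mathsf x}
\newcommand{\spp}{\mathsf p}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}

\title{Sharp conditions for complex Gaussianity and the memory effect\\ of random wave processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The It\^o-Schr\"odinger model of beam propagation has two parameters, the optical depth $\eta^{-2}$ and the lateral spread $\eps^{-1}$. Bal and Nair showed that for $\eta=(\log|\log\eps|)^{-1}$ the local wavefield converges to a complex Gaussian process in the axial, lateral, frequency and angular variables. We prove that this holds whenever $\eps\ll\eta\ll1$ and, for a plane wave, in no other case. Once an explicit Brownian phase in the axial variable is removed, it holds whenever $\eps,\eta\to0$, including in strong coupling and in geometric optics. This range is also optimal. The memory effects all derive from one limit, a complex white noise on the path space of the momentum diffusion.
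\end{abstract}

\section{Introduction}\label{sec:intro}

We study the It\^o-Schr\"odinger equation
\begin{equation}\label{eq:IS}
\dd u^\eps=\frac{i\eta}{2\eps\omega}\Delta_xu^\eps\dd z-\frac{\omega^2R(0)}{8\eta^2}u^\eps\dd z+\frac{i\omega}{2\eta}u^\eps\dd B,\qquad u^\eps(0,x;\omega,\sk)=u_0(\eps x)e^{i\sk\cdot x},
\end{equation}
for $z\ge0$ and $x\in\Rm^d$, $d\geq1$. The frequency is $\omega$, the incident lateral wavenumber is $\sk$, and $B$ is a centered real Gaussian field with covariance $\min(z,z')R(x-x')$. The solution is constructed in \cite{DP}, and the model is derived from the Helmholtz equation in \cite{GS09}. The optical depth is of order $\eta^{-2}$, and scattering spreads the beam over about $\eps^{-1}$ correlation lengths. We treat $\eps$ and $\eta$ as independent parameters, although the superscript shows only the first.

Fix $z_0,\omega_0>0$ and $r,\sk_0\in\Rm^d$. The speckle and its memory effects are described by the process
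\begin{equation}\label{eq:ups}
\upsilon^\eps(h,x;\Omega,\kappa)=u^\eps\Big(z_0+\eps\eta h,\frac r\eps+\eta x;\omega_0+\eps\eta\Omega,\sk_0+\eps\kappa\Big).
\end{equation}
Bal and Nair \cite{BN25} proved that $\upsilon^\eps$ converges in law to a circular complex Gaussian process, in H\"older spaces of exponent less than $\frac12$, when $\eta=(\log|\log\eps|)^{-1}$. This extends their single-frequency theorem \cite{BN24}; see \cite{BNpar} for the paraxial equation. In the kinetic regime $\eta=1$, moments up to order four are analyzed in \cite{GS16,GS23}, and Gaussian limits in the Fourier domain are obtained in \cite{BKR11,GK}. The correlation functions behind the tilt and chromato-axial memory effects go back to \cite{Osn,Zhu}.

The estimates of \cite{BN24,BN25} lose a factor $e^{C/\eta^2}$, which confines them to a small part of the weak-coupling regime $\eps\ll\eta^3$. Beyond that regime lie the fixed medium at large distance ($\eps\asymp\eta^3$), strong coupling ($\eps\gg\eta^3$), where rays form caustics, and geometric optics, where $\eta\to0$ much faster than $\eps$. Gaussian statistics in strong scattering have long been predicted on formal grounds \cite{Dashen}.

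The purpose of this paper is to find the exact range of validity of the Gaussian limit. It is $\eps\ll\eta\ll1$ for the process \eqref{eq:ups}. When $\eps\gtrsim\eta$, the only obstruction is a scalar Brownian phase in $h$. With that phase removed, the limit holds as soon as $\eps\to0$ and $\eta\to0$, at arbitrary relative speeds. Our statements concern convergence in law. We give no rate and make no claim on moments of order larger than two, which caustics are expected to inflate in geometric optics \cite{Berry}.

The proof has three parts. First, the Wiener chaos expansion gives an isometry from functionals of a momentum path to wavefields. This reduces the problem to a single frequency. Second, the wavefield is an approximate eigenfunction of an Ornstein-Uhlenbeck operator. Stein's method, in the form used in \cite{Meckes,NP}, then leaves only a fourth-order moment to compute. That moment solves the well-known equation studied in \cite{GS16}, which we read as the forward equation of a two-particle motion; such motions are used in \cite{BKR03,PRS} to prove self-averaging. We need a \emph{local} limit theorem for it, and obtain one by combining Nash's argument \cite{Nash} with hypocoercive multipliers, in the spirit of \cite{BDMMS}. Third, when $\eta$ is exponentially small, we expand the field over rays with Gaussian wave packets \cite{Hag} and show that its law no longer depends on $\eta$. Independent ray phases are also the source of Gaussianity in \cite{Dashen,IR,IV}.

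Section \ref{sec:main} states the results. Sections \ref{sec:second}, \ref{sec:fourth} and \ref{sec:rays} carry out the three steps above. Section \ref{sec:tight} proves tightness and optimality. The dissipation estimate for the two-particle motion is proved in the appendix.

\section{Main results}\label{sec:main}

\paragraph{Assumptions on the medium and the source.} The covariance $R$ is smooth, integrable and not identically zero. Hence $\hat R\ge0$ is even, continuous and bounded, all its moments are finite, and $\Sigma=-\nabla^2R(0)$ is positive definite. The source is $u_0(X)=\int e^{i\zeta\cdot X}\mu(\dd\zeta)$, where $\mu$ is a complex measure and $|\mu|$ has finite moments of all orders. This includes Schwartz functions and the plane wave $u_0\equiv1$. Limits are taken along arbitrary sequences $(\eps,\eta)\in(0,1]^2$.

\paragraph{Convergence results.} Let $W$ be a Brownian motion in $\Rm^d$ with covariance matrix $\frac{\omega_0^2}4\Sigma$. Let $\cW$ be the complex white noise on its path space, that is, the centered Gaussian family indexed by square integrable functionals $\Phi$ with
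\[
\E\,\cW(\Phi)\cW(\Phi')^*=\E\,\Phi(W)\Phi'(W)^*,\qquad \E\,\cW(\Phi)\cW(\Phi')=0.
\]
With $Y=r-\omega_0^{-1}\int_0^{z_0}W\dd z$, the limiting process is $\upsilon(h,x;\Omega,\kappa)=\cW(\Phi_{h,x,\Omega,\kappa})$, where
\begin{equation}\label{eq:Phi}
\Phi_{h,x,\Omega,\kappa}(W)=u_0(Y)\exp i\Big(\kappa\cdot Y+x\cdot W(z_0)-\frac{h|W(z_0)|^2}{2\omega_0}+\frac{\Omega}{2\omega_0^2}\int_0^{z_0}|W|^2\dd z\Big).
\end{equation}
This is the limit found in \cite{BN25}. Indeed, by the Feynman-Kac formula, its covariance is $e^{ih\Delta_\tau/2\omega_0}M(z_0,r,\tau)$ with $(h,\tau,\Omega,\kappa)=(h_1-h_2,x_1-x_2,\Omega_2-\Omega_1,\kappa_1-\kappa_2)$ and
\[
\partial_zM=\frac{i\Omega}{2\omega_0^2}\Delta_\tau M+\frac i{\omega_0}\partial_r\cdot\partial_\tau M-\frac{\omega_0^2}8(\tau^\top\Sigma\tau)M,\qquad M(0,r,\tau)=|u_0(r)|^2e^{i\kappa\cdot r}.
\]
Define a two-sided Brownian motion $\beta^\eps$, whose law does not depend on $(\eps,\eta)$, and a phase compensated field by
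\[
\beta^\eps(h)=\frac{\omega_0}{2\sqrt{\eps\eta}}\Big[B\Big(z_0+\eps\eta h,\frac r\eps\Big)-B\Big(z_0,\frac r\eps\Big)\Big],\qquad \tilde\upsilon^\eps=e^{-i\sqrt{\eps/\eta}\,\beta^\eps(h)}\upsilon^\eps.
\]
Note that $\tilde\upsilon^\eps=\upsilon^\eps$ at $h=0$, and that the two fields have the same intensity everywhere. Let $\mathcal C^\alpha$ be the closure of $C^\infty(\Rm^{2d+2})$ for the topology of local $C^{0,\alpha}$ convergence of the function and of all its derivatives in $(x,\Omega,\kappa)$.

\begin{theorem}[Convergence of processes]\label{thm:main}
Let $\eps\to0$ and $\eta\to0$, with no relation between them, and let $0<\alpha<\frac12$. Then $(\tilde\upsilon^\eps,\beta^\eps)\Rightarrow(\upsilon,\beta)$ in $\mathcal C^\alpha\times\mathcal C^\alpha$, where $\beta$ is a Brownian motion independent of $\upsilon$. In particular, if $\eps/\eta\to c\in[0,\infty)$, then
\[
\upsilon^\eps\Rightarrow e^{i\sqrt c\,\beta(h)}\upsilon\qquad\text{in }\mathcal C^\alpha .
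\]
\end{theorem}

The case $c=0$ contains the convergence theorem of \cite{BN25}. Neither range can be enlarged.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $u_0\equiv1$.
\begin{enumerate}
\item[(i)] The finite dimensional distributions of $\tilde\upsilon^\eps$ converge to those of $\upsilon$ if and only if $\eta\to0$ and $\eps\to0$.
\item[(ii)] The finite dimensional distributions of $\upsilon^\eps$ converge to those of $\upsilon$ if and only if $\eta\to0$ and $\eps/\eta\to0$.
\end{enumerate}
\end{theorem}

\paragraph{Speckle memory effect.} Both theorems rest on a more general statement. After multiplying $z,\omega,B,\eps,\eta,r,h,x,\Omega,\kappa$ by constants and dilating $u_0$, we may assume from now on that $z_0=\omega_0=R(0)=1$ and that the equation is
\begin{equation}\label{eq:norm}
\dd u=\frac{i\eta}{2\eps\omega}\Delta u\,\dd t-\frac{\omega^2}{2\eta^2}u\,\dd t+\frac{i\omega}\eta u\,\dd B .
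\end{equation}
Then $W$ has covariance matrix $\Sigma$ and $\beta^\eps(h)=\hbar^{-1/2}[B(1+\hbar h,r/\eps)-B(1,r/\eps)]$, where
\[
\hbar=\eps\eta .
\]
Let $\varpi=(2\pi)^{-d}\hat R$, a probability density, and write $B(t,x)=\int e^{ik\cdot x}\hat B(t,\dd k)$. To times $s_1<\dots<s_n$ and vectors $k_1,\dots,k_n$ associate the momentum path $p(t)=\eta\sum_{s_j\le t}k_j$. For a functional $\Phi$ of this path, set
\begin{equation}\label{eq:I}
\cI_T(\Phi)=e^{-T/2\eta^2}\sum_{n\ge0}\Big(\frac i\eta\Big)^n\int_{0<s_1<\dots<s_n<T}\Phi(p)\,e^{-\frac i{2\hbar}\int_0^T|p|^2\dd t}\prod_{j=1}^n\hat B(\dd s_j,\dd k_j),\qquad \cI=\cI_1 .
\end{equation}
For $\Phi=1$, this is the Duhamel series of $u(T,0)$ with $\omega=1$ and incident wave $1$.

\begin{theorem}[General memory effect]\label{thm:path}
Let $\Phi_1,\dots,\Phi_N$ be bounded Borel functionals on the Skorokhod space $D([0,1];\Rm^d)$ that are continuous at every continuous path. If $\eps\to0$ and $\eta\to0$, then $(\cI(\Phi_j))_j\Rightarrow(\cW(\Phi_j))_j$.
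\end{theorem}

Thus changes of the experiment that act by weighting the momentum paths produce jointly Gaussian speckles. By \eqref{eq:Phi}, this covers shifts, tilts, defocusing and detuning. It also covers deformations of the medium. If the slice at depth $t$ is displaced by $\eta\tau(t)$, with $\tau$ a step function, the plane wave produces the field $\cI(e^{i\int\tau\cdot\dd p})$. These fields are asymptotically jointly Gaussian, with covariance $\exp(-\frac12\int_0^1(\tau-\tau')^\top\Sigma(\tau-\tau')\dd t)$.

\section{Analysis of second-order moments}\label{sec:second}

We use the following standard facts. For Schwartz data, the Duhamel series defines the unique solution of \eqref{eq:norm}, and the flow preserves the $L^2$ norm \cite{DP}. As $R$ is smooth, the solution remains a Schwartz function whose seminorms have finite moments. For other data the solution is defined by the same series. Constants $c,C>0$ may change from line to line and never depend on $(\eps,\eta)$.

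\subsection{Path representation}

Under $\bE$, let $p$ be the compound Poisson process with rate $\eta^{-2}$ and jumps $\eta k$, where $k$ has density $\varpi$. It converges in law to $W$ as $\eta\to0$, and all moments of $\sup_{t\le2}|p(t)|$ are bounded. We write $\bar p=\int_0^1p\,\dd t$, and similarly for other paths. Orthogonality of iterated It\^o integrals gives the isometry
\begin{equation}\label{eq:iso}
\E\,\cI_T(\Phi)\cI_T(\Phi')^*=\bE\,\Phi(p)\Phi'(p)^* .
\end{equation}
Two invariances will be used. First, for a deterministic curve $y$, the noise $B(\dd t,x+y(t))$ has the same law as $B$. Multiplying a family of functionals by a common \emph{shift factor} $\exp(i\sum_jk_j\cdot y(s_j))$ therefore preserves the joint law of their images under $\cI_T$. Second, by Brownian scaling, the family $\cI_T(\Phi)$ has the law of the family $\cI(\Phi(\sqrt T\,p(\cdot/T)))$ computed with parameters $(\eps T^{-3/2},\eta T^{-1/2})$. Together with \eqref{eq:iso}, this extends Theorem \ref{thm:path} to lengths $T\to1$ and to functionals that vary by $o(1)$ in $L^2(\bE)$.

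\begin{lemma}\label{lem:rep}
Let $T=1+\hbar h$. Then $\upsilon^\eps(h,x;\Omega,\kappa)=e^{i\vartheta}\cI_T(\mathsf s\,\Phi^\eps)$, where the real number $\vartheta$ and the shift factor $\mathsf s$ do not depend on $(x,\Omega,\kappa)$. As $\eps,\eta\to0$,
\[
\bE\big|\Phi^\eps(p)-\Phi_{0,x,\Omega,\kappa}\big(T^{-1/2}p(T\cdot)\big)\big|^2\to0 .
\]
Every derivative of $\upsilon^\eps$ in $(x,\Omega,\kappa)$ has a second moment that is bounded locally uniformly in $(h,x,\Omega,\kappa)$. The bound on $\E|\upsilon^\eps|^2$ is uniform in $x\in\Rm^d$.
\end{lemma}

\begin{proof}
Let $\omega=1+\hbar\Omega$, so that $1/\omega=1-\hbar\Omega/\omega$. The component $\zeta$ of the source follows the momentum path $\tilde p=p+\eta\sk_0+\hbar\zeta'$, where $\zeta'=\zeta+\kappa$. Let $N$ be the number of jumps and $\mathsf L=\omega^Ne^{-(\omega^2-1)T/2\eta^2}$. Expanding $|\tilde p|^2$ in the Duhamel series gives the representation, with $\vartheta=\sk_0\cdot r/\eps-\eta|\sk_0|^2T/2\eps$, with $y(t)=(r-\eta\sk_0(T-t))/\eps$, and with
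\[
\Phi^\eps=\mathsf L\int\exp i\Big(\zeta'\cdot\Big(r-\int_0^T(p+\eta\sk_0)\dd t\Big)-\frac{\hbar T|\zeta'|^2}2+x\cdot\tilde p(T)+\frac\Omega{2\omega}\int_0^T|\tilde p|^2\dd t\Big)\mu(\dd\zeta).
\]
We have $\bE\mathsf L^2=1$ and $\bE\mathsf L=e^{-T\eps^2\Omega^2/2}$, so $\mathsf L\to1$ in $L^2$. The convergence follows. For $\Omega$ in a bounded subset of $\mathbb C$,
\[
\bE|\mathsf L|^4=\exp\big(T\eta^{-2}(|\omega|^4-1-2\re(\omega^2-1))\big)=e^{O(\eps^2)} .
\]
By Cauchy's formula, all $\Omega$-derivatives of $\mathsf L$ are bounded in $L^4$. The integral against $\mu$ is bounded, and its derivatives are locally bounded by powers of $1+\sup|p|$. We conclude with \eqref{eq:iso}.
\end{proof}

\subsection{Reduction to a single frequency}

Fix $0<t_1<\dots<t_m=1$ and vectors $\tau_{j,n}\in\Rm^d$, and let
\[
e_j(p)=\exp\Big(i\sum_{n=1}^m\tau_{j,n}\cdot p(t_n)\Big),\qquad \Phi=\sum_jc_je_j,\qquad c_j\in\mathbb C .
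\]
Such finite sums are dense in $L^2$ of the law of $W$. For a functional $\Phi'$ as in Theorem \ref{thm:path}, we have $\bE|\Phi'-\Phi|^2(p)\to\E|\Phi'-\Phi|^2(W)$. By \eqref{eq:iso} and the Cram\'er-Wold device, Theorem \ref{thm:path} thus holds along any sequence for which
\begin{equation}\label{eq:goal}
\E\,e^{i\re\cI(\Phi)}\to\exp\big(-\tfrac14\E|\Phi(W)|^2\big)\qquad\text{for all such }\Phi.
\end{equation}

Let $U_j$ be the propagator of \eqref{eq:norm} on $[0,1]$ with $\omega=1$, modified by the translation $u\mapsto u(\cdot+\eta\tau_{j,n})$ at each time $t_n$. Let $D=-i\nabla$. If $\psi$ is a Schwartz function and $\chi$ is bounded and Lipschitz, the computation of Lemma \ref{lem:rep} gives
\begin{equation}\label{eq:elem}
\big[\chi(\eta D)U_j\psi(\eps\cdot)\big](X/\eps)=\cI\Big(e^{iX\cdot p(1)/\hbar}\big[\psi(X-\bar p)\chi(p(1))e_j(p)+O(\hbar)\big]\Big).
\end{equation}
The remainder is uniform in $p$ and $X$, and $e^{iX\cdot p(1)/\hbar}$ is a shift factor.

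\section{Analysis of fourth-order moments and Gaussian limit}\label{sec:fourth}

In this section we prove \eqref{eq:goal} when
\begin{equation}\label{eq:range}
\eps\to0,\qquad\eta\to0,\qquad\log(1/\eta)\le\eps^{-2}.
\end{equation}

\subsection{The two-particle motion}

Given four Schwartz solutions of \eqref{eq:norm} with $\omega=1$, define $f(t,\rho,v)$ by
\begin{equation}\label{eq:f}
\eps^d\,\E\int u_1(y)u_2^*(y+r_2)u_3(y+r_1+r_2)u_4^*(y+r_1)\dd y=\int e^{iv\cdot r_2/\eta}f(t,\eps r_1,v)\dd v .
\end{equation}
By It\^o's formula, the left-hand side evolves under the operator
\[
\frac{i\eta}\eps\nabla_{r_1}\cdot\nabla_{r_2}-\frac1{2\eta^2}\int|1-e^{ik\cdot r_1}|^2|1-e^{ik\cdot r_2}|^2\varpi(k)\dd k .
\]
Equivalently,
\begin{equation}\label{eq:kin}
\partial_tf+v\cdot\nabla_\rho f=\frac1{\eta^2}\int q(\rho,k)\big[f(\rho,v+\eta k)-f(\rho,v)\big]\dd k,\qquad q=2\big(1-\cos(k\cdot\rho/\eps)\big)\varpi(k).
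\end{equation}
This is the forward equation of a Markov process $(\rho_t,v_t)$ in which $\dot\rho=v$ and $v$ jumps by $\eta k$ with intensity $\eta^{-2}q(\rho,k)$. Its semigroup $S_t$ preserves positivity and contracts $L^1$, $L^2$ and $L^\infty$. The transpose of $S_t$ is $S_t$ conjugated by $v\mapsto-v$.

Let $a(\rho)=\min(|\rho|/\eps,1)$. The kernel $q$ is even in $k$ and satisfies
\begin{equation}\label{eq:q}
0\le q\le Ca^2(1+|k|^2)\varpi(k),\qquad\int q(\rho,k)(1-\cos k\cdot y)\dd k\ge c\,a^2\min(|y|,1)^2 .
\end{equation}
The upper bound is clear. For the lower bound, choose a ball $\mathsf B$ on which $\varpi\ge c$. The points of $\mathsf B$ where $1-\cos k\cdot y<\delta\min(|y|,1)^2$ lie in $O(1+|y|)$ slabs of width $O(\sqrt\delta/(1+|y|))$. For small $\delta$ they fill at most a quarter of $\mathsf B$, whatever $y$ is. Apply this to $y$ and to $\rho/\eps$.

We call \emph{nondegenerate} any equation \eqref{eq:kin} whose kernel is even in $k$ and satisfies \eqref{eq:q} with $a\equiv1$. For such equations, the next two statements hold with $\eps$ and $\hbar$ replaced by $0$. Let $\Pi_K$ be the Fourier projection onto $\{|\zeta|,|\tau|\le K\}$, where $(\zeta,\tau)$ is dual to $(\rho,v)$. The following estimate is proved in the appendix.

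\begin{lemma}\label{lem:diss}
For every $\delta>0$ there is $K\geq1$ such that, for $\eps,\eta\le1/K$,
\[
\int_0^1\|(1-\Pi_K)S_tf\|_2^2\,\dd t\le\delta\|f\|_2^2+K\big(\|f\|_2^2-\|S_1f\|_2^2\big)+K\hbar^{2d}\|f\|_\infty^2 .
\]
\end{lemma}

\begin{corollary}\label{cor:nash}
Let $\|f\|_*=\|f\|_1+\hbar^d\|f\|_\infty$ and $t_0=\eps^{2/3}+\eta^2$. For all $t>0$,
\[
\|S_tf\|_2^2\le Ct^{-2d}\|f\|_*^2+Ce^{-ct/t_0}\|f\|_2^2 .
\]
\end{corollary}

\begin{proof}
Take $\delta=\frac12$ and use $\|\Pi_KS_tf\|_2\le C\|f\|_1$ and $\|S_1f\|_2\le\|S_tf\|_2$ for $t\le1$. This gives $\|S_1f\|_2^2\le(1-c)\|f\|_2^2+C\|f\|_*^2$. The change of variables
\begin{equation}\label{eq:scal}
(t,\rho,v)\mapsto(t/T,\rho/T^{3/2},v/T^{1/2}),\qquad f\mapsto T^{2d}f,
\end{equation}
replaces $(\eps,\eta)$ by $(\eps T^{-3/2},\eta T^{-1/2})$ and preserves $\|f\|_*$. Hence, for $T\ge T_0:=Ct_0$,
\[
\|S_Tf\|_2^2\le(1-c)\|f\|_2^2+CT^{-2d}\|f\|_*^2 .
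\]
The claim is trivial for $t\le CT_0$. Otherwise, steps of length $T_0$ in $[0,t/2]$ bring the squared norm down to $A_0=Ce^{-ct/t_0}\|f\|_2^2+CT_0^{-2d}\|f\|_*^2$. Fix $n$ with $(1-c)^n\le2^{-2d-1}$, and take $n$ steps of each length $2^lT_0$, $l=1,2,\dots$. The successive bounds satisfy $A_l\le2^{-2d-1}A_{l-1}+C(2^lT_0)^{-2d}\|f\|_*^2$. So $A_l\le2^{-(2d+1)l}A_0+C(2^lT_0)^{-2d}\|f\|_*^2$. Stop when $2^lT_0\asymp t$.
\end{proof}

\subsection{A local limit theorem}

Fix $L\ge1$ and let $\chi(y)=e^{-|y|^2/2L^2}$. Let $\check\chi_\hbar$ be the Gaussian probability density with Fourier transform $\chi(\hbar\cdot)$, and set $b(\rho,v)=\check\chi_\hbar(\rho)\chi(v)$. We call a family of functions $g$ a \emph{source} if
\[
\|g\|_1\le C,\qquad\|g\|_\infty\le C\eta^{-d},\qquad\sup_\rho\int|g|\dd v\le C .
\]
Note that $\|b\|_*\le C$, and that $\hbar^d\|g\|_\infty=O(\eps^d)$ for a source.

\begin{proposition}\label{prop:L2}
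Assume \eqref{eq:range} and fix $t>0$. For a source $g$, the norm $\|S_tg\|_2$ is bounded. Moreover $S_tb=b'+b''$, where $b',b''\ge0$, $\|b'\|_2$ is bounded and $\|b''\|_1=o(\eta^d)$.
\end{proposition}

\begin{proof}
\emph{Case $\eps\le\eta^2$.} Here $t_0\le2\eta^{4/3}$, so Corollary \ref{cor:nash} absorbs any power of $1/\eta$. This settles $g$. For $b$, split $S_{t/2}b$ according to the time $s$ of the first jump. Paths with $s\le\eta^{d+3}$ carry a mass $O(\eta^{d+1})$. If $|v_0|\ge8\eps/t$, free flight spends a time at most $t/4$ in $\{|\rho|\le\eps\}$. So paths with $s>t/2$ carry a mass $O(\eps^d+e^{-c/\eta^2})$. Both masses are $o(\eta^d)$. The density produced by first jumps at time $s$, per unit time, is at most
\[
C\eta^{-2-d}\int\check\chi_\hbar(\rho-sv')\dd v'=C\eta^{-2-d}s^{-d}.
\]
The remaining part of $S_{t/2}b$ is therefore bounded by $\eta^{-C}$, and its norm $\|\cdot\|_*$ is at most $\|b\|_*$. Apply Corollary \ref{cor:nash} to it on $[t/2,t]$.

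\emph{Case $\eps>\eta^2$.} Now $t_0\le2\eps^{2/3}$. Let $\theta=\eps^3$, and let $f$ stand for $|g|$ or $b$. By Corollary \ref{cor:nash}, it suffices to prove that $\|S_{4\theta}f\|_2\le\eps^{-C}$.

Let $\mathsf n=(|\rho|+\theta|v|)/\eps$. One marginal of $f$ is bounded, so $\{\mathsf n\le2\nu\}$ has mass at most $C(\nu/\theta)^d$. Since $\|f\|_\infty\le C\hbar^{-d}$, the part of $f$ on $\{\mathsf n<2\eta\}$ has $L^2$ norm at most $\eps^{-C}$. Cut the rest into pieces supported in $\{\mathsf n\ge1\}$ (for which we set $\nu=1$) or in $\{\nu\le\mathsf n<2\nu\}$, with $\nu\in[\eta,\frac12]$ dyadic. Cut each piece again according to whether $|\rho|\ge2\theta|v|$ or not. By \eqref{eq:range} there are $O(\eps^{-2})$ pieces. With $\eta_\nu=\eta/\nu$, each piece $f_\nu$ satisfies
\begin{equation}\label{eq:piece}
\|f_\nu\|_1\le C(\nu/\theta)^d,\qquad\|f_\nu\|_1\|f_\nu\|_\infty\le\eps^{-C}\eta_\nu^{-d}.
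\end{equation}
Let $I=[0,\theta]$ if $|\rho|\ge2\theta|v|$ on the piece, and $I=[3\theta,4\theta]$ otherwise. Then $|\rho+sv|\ge\eps\nu/3$ for $s\in I$. Say that a path \emph{exits} if $|v_s-v_0|>\nu$ for some $s\le4\theta$. Until it exits, $|\rho_s-\rho_0-sv_0|\le4\theta\nu$. Hence $a(\rho_s)\le9\nu$, and also $a(\rho_s)\ge\nu/4$ when $s\in I$.

Before exit, $v/\nu$ jumps by $\eta_\nu k$ with intensity at most $C\eta_\nu^{-2}(1+|k|^2)\varpi(k)$. A jump with $|k|>\eta_\nu^{-1/2}$ has probability $O(\eta_\nu^d)$, since $\varpi$ has all moments. The other jumps form a martingale with jumps at most $\eta_\nu^{1/2}$ and predictable bracket at most $C\theta$. By Bernstein's inequality for martingales, it reaches norm $1$ with probability at most $C\exp(-c/(\theta+\eta_\nu^{1/2}))$. This is $O(\eta_\nu^d)$, because $e^{-c/\theta}\le\eta^d$ by \eqref{eq:range}. By \eqref{eq:piece}, the exiting paths thus contribute at most $\eps^{-C}$ to the $L^2$ norm.

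During $I$, the other paths are dominated by the process whose kernel is $q$ where $\nu/4\le a\le9\nu$ and $\nu^2\varpi$ elsewhere. In the variables $(\rho/\nu,v/\nu)$ this process is nondegenerate, with parameter $\eta_\nu$. By Corollary \ref{cor:nash} and \eqref{eq:piece}, their contribution has squared norm at most
\[
C(\nu\theta)^{-2d}\|f_\nu\|_1^2+Ce^{-c\theta/\eta_\nu^2}\|f_\nu\|_2^2\le\eps^{-C}.
\]
Summing over the pieces ends the proof.
\end{proof}

Let $V$ be a Brownian motion with covariance matrix $2\Sigma$. For $\sigma_n\in\Rm^d$ and $0\le s<t_1$, define
\[
\mathcal S=e^{i\sigma_m\cdot v}S_{t_m-t_{m-1}}\cdots e^{i\sigma_1\cdot v}S_{t_1-s}.
\]

\begin{proposition}\label{prop:llt}
Assume \eqref{eq:range}, let $s\to0$, and let $g$ be a source. If $\|g\|_1\to0$, then $\int b\,\mathcal Sg\to0$. If $g\ge0$ converges weakly, as a finite measure, to $\chi(\rho)\dd\rho\,\delta_0(\dd v)$, then
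\[
\int b\,\mathcal Sg\,\dd\rho\dd v\to\E\Big[\chi(\bar V)\chi(V(1))e^{i\sum_n\sigma_n\cdot V(t_n)}\Big].
\]
\end{proposition}

\begin{proof}
For $t\in I=[t_1/4,t_1/2]$, write $\int b\,\mathcal Sg=\int b_tg_t$. Here $g_t=S_{t-s}g$, and $b_t$ is the image of $b$ under the transposes of the remaining factors. Then $|b_t(\rho,v)|\le(S_{1-t}b)(\rho,-v)$. By Proposition \ref{prop:L2}, $b_t=b'_t+b''_t$ with, uniformly on $I$,
\[
\|g_t\|_2+\|b_t'\|_2\le C,\qquad\|b_t''\|_1\to0,\qquad\|b''_t\|_1\|g_t\|_\infty\to0 .
\]
If $\|g\|_1\to0$, then $\|g\|_*\to0$. Corollary \ref{cor:nash}, applied on $I$, gives $\|g_{t_1/2}\|_2\to0$ and hence the first claim.

For the second claim, start the Markov process with law proportional to $g$ or to $b$. The martingale $v_t-v_0$ has bracket density $2\Sigma-2\int kk^\top\cos(k\cdot\rho_t/\eps)\varpi(k)\dd k$, and the cubes of its jumps have expected sum $O(\eta)$. Proposition \ref{prop:L2} and the tightness of $v_t$ show that $|\rho_t|/\eps\to\infty$ in probability for each $t>0$. By the Riemann-Lebesgue lemma, the bracket tends to $2\Sigma t$. The martingale central limit theorem then shows that $v-v_0$ converges to $V$, independently of the starting point. So if $t\in I$ converges, $g_t$ and $b'_t$ converge weakly, as measures and hence in $L^2$, to the corresponding functions $g^0$ and $b^0$ of the diffusion $\dot\rho=v$, $\dd v=\dd V$. This diffusion has Gaussian transition densities, and its endpoint is $\rho_0+\bar V$ when $v_0=0$. The Chapman-Kolmogorov equation therefore identifies $\int b^0g^0$ with the stated limit.

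It remains to pass to the limit in the product. Fix $\delta>0$, take $K$ from Lemma \ref{lem:diss}, and divide $I$ into at least $K/\delta$ intervals of equal length $T$. On one of them, $\|g_t\|_2^2$ decreases by at most $C\delta/K$. Apply the lemma on that interval, after the scaling \eqref{eq:scal}, and recall that $\hbar^d\|g\|_\infty\to0$. We obtain a time $t\in I$ with $\|(1-\Pi)g_t\|_2^2\le C\delta$, where $\Pi=\Pi_{KT^{-3/2}}$ does not depend on $(\eps,\eta)$. Pass to a subsequence along which $t$ converges. The Fourier transforms of $g_t$ are bounded and converge pointwise, so $\Pi g_t\to\Pi g^0$ strongly in $L^2$. Also $\|(1-\Pi)g^0\|_2^2\le C\delta$. Thus $\limsup|\int b_tg_t-\int b^0g^0|\le C\sqrt\delta$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Gaussian limit}

For $X,P\in\Rm^d$, let
\[
F_j=\big[\chi(\eta D-P)U_j\chi(\eps\cdot)\big](X/\eps),\qquad\Phi_j^{X,P}(p)=\chi(X-\bar p)\chi(p(1)-P)e_j(p),
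\]
and $C_{jl}(X,P)=\E\,\Phi^{X,P}_j(W)\Phi_l^{X,P}(W)^*$. Let $F_j^{s,k}$ be defined as $F_j$, except that the wave is multiplied by $e^{ik\cdot x}$ at time $s$. Set
\[
\Gamma^s_{jl}=\int F_j^{s,k}(F_l^{s,k})^*\varpi(k)\dd k,\qquad\tilde\Gamma^s_{jl}=\int F_j^{s,k}F_l^{s,-k}\varpi(k)\dd k .
\]

\begin{lemma}\label{lem:Gamma}
Assume \eqref{eq:range} and fix $\lambda\geq1$. Uniformly in $0\le s\le\lambda\eta^2$,
\[
\int\E\big(|\Gamma^s_{jl}-C_{jl}|^2+|\tilde\Gamma^s_{jl}|^2\big)\dd X\dd P\to0 .
\]
\end{lemma}

\begin{proof}
With $c_L=\int\chi^4$, completing the square gives
\begin{equation}\label{eq:par}
\int\chi(y)\chi(y+y_1)\chi(y+y_2)\chi(y+y_1+y_2)\dd y=c_L\chi(y_1)\chi(y_2).
\end{equation}
Write $|\Gamma^s_{jl}|^2$ as an integral over $(k,k')$, and take for $u_1,\dots,u_4$ in \eqref{eq:f} the waves with labels $(j,k)$, $(l,k)$, $(l,k')$, $(j,k')$. We follow $f$, averaged over $(k,k')$, in time.

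At time $0$, \eqref{eq:par} gives $f=c_Lf_0$ with $f_0=\chi(\rho)\check\chi_\hbar(v)$. At time $s$, the left-hand side of \eqref{eq:f} is multiplied by $e^{i(k'-k)\cdot r_2}$. So $f$ becomes $c_Lg$, where $g$ is the convolution in $v$ of $S_sf_0$ with the density of $\eta(k'-k)$. At time $t_n$, the translations change $r_2$ into $r_2+\eta\sigma_n$, with $\sigma_n=\tau_{l,n}-\tau_{j,n}$. This multiplies $f$ by $e^{i\sigma_n\cdot v}$. At time $1$, integration in $X$ forces the four wavenumbers to form a parallelogram, whose sides are dual to $r_1$ and $r_2$. By \eqref{eq:par}, integration in $P$ then applies $c_L\chi(\eta D_{r_1})\chi(\eta D_{r_2})$ to \eqref{eq:f}, at $r_1=r_2=0$. Hence
\[
\int\E|\Gamma_{jl}^s|^2\dd X\dd P=c_L^2\int b\,\mathcal Sg\,\dd\rho\dd v .
\]
Drop the loss term in \eqref{eq:kin} and use $q\le4\varpi$. This bounds $S_sf_0$ by a function of $v$ alone, with integral $e^{4s/\eta^2}\le e^{4\lambda}$. So $g$ is a source. It converges weakly to $\chi(\rho)\dd\rho\,\delta_0(\dd v)$, since the second moment of $v$ under $g$ is $O(\eta^2)$. Now represent $V$ as the difference of two independent copies of $W$, and use $\int\chi^2(X-y)\chi^2(X-y')\dd X=c_L\chi(y-y')$. Proposition \ref{prop:llt} then says that
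\[
\int\E|\Gamma^s_{jl}|^2\dd X\dd P\to\int|C_{jl}|^2\dd X\dd P .
\]
Up to a unimodular factor independent of $j$, the functional representing $F_j^{s,k}$ is that of \eqref{eq:elem} evaluated on $p+\eta k\one_{[s,1]}$. By \eqref{eq:iso}, $\E\Gamma_{jl}^s$ is bounded and tends to $C_{jl}$ pointwise. As $C_{jl}$ is integrable, expanding the square proves the claim for $\Gamma$.

For $|\tilde\Gamma^s_{jl}|^2$, take the labels $(j,k)$, $(l,-k')$, $(l,-k)$, $(j,k')$. The only change is the factor at time $s$, which is now $e^{i(k'-k)\cdot r_2}e^{-i(k+k')\cdot r_1}$. The resulting function $\tilde g$ satisfies $|\tilde g|\le g$ and
\[
\|\tilde g\|_1\le\int S_sf_0(\rho,v)\int\Big|\int\varpi(k)\varpi(k+k'')e^{-2ik\cdot\rho/\eps}\dd k\Big|\dd k''\,\dd\rho\dd v .
\]
This tends to $0$ by the Riemann-Lebesgue lemma, since $\int S_sf_0\,\dd v\le C$. Proposition \ref{prop:llt} concludes.
\end{proof}

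\begin{proof}[Proof of \eqref{eq:goal} under \eqref{eq:range}]
Let $\ell=\lambda\eta^2$. By Lemma \ref{lem:Gamma}, there is a point $(X,P)$ in the unit ball, depending on $(\eps,\eta)$, at which
\begin{equation}\label{eq:good}
\frac1\ell\int_0^\ell\E\big(|\Gamma^s_{jl}-C_{jl}|+|\tilde\Gamma_{jl}^s|\big)\dd s\to0\qquad\text{for all }j,l .
\end{equation}
Let $F=\sum_jc_jF_j$ and $G=\re F$. By \eqref{eq:elem}, $F=\cI(\Psi)$ with $|\Psi|\le\sum|c_j|+o(1)$. Let $\mathcal D$ be the Malliavin derivative with respect to the noise in $[0,\ell]$, and $\mathcal N=\mathcal D^*\mathcal D$. The operator $\mathcal N$ multiplies an iterated integral by the number of its time variables in $[0,\ell]$. Thus $\mathcal NF=\cI(N_\ell\Psi)$, where the number of jumps $N_\ell$ in $[0,\ell]$ is Poisson with mean $\lambda$. By \eqref{eq:iso},
\[
\E|\lambda^{-1}\mathcal NG-G|^2\le C_0^2/\lambda,
\]
with $C_0$ independent of $\lambda$ and $L$. The Duhamel series also gives $\mathcal D_{s,k}F_j=\frac i\eta F_j^{s,k}$. Since $2\mathcal D_{s,k}G=\mathcal D_{s,k}F+(\mathcal D_{s,-k}F)^*$, we find
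\[
\lambda^{-1}\|\mathcal DG\|^2=\frac1{2\ell}\int_0^\ell\re\sum_{j,l}\big(c_jc_l^*\Gamma_{jl}^s-c_jc_l\tilde\Gamma^s_{jl}\big)\dd s .
\]
By \eqref{eq:good}, this equals $\varsigma^2+o(1)$ in $L^1$, where $\varsigma^2=\frac12\sum c_jc_l^*C_{jl}$. Let $\phi(t)=\E e^{itG}$. Integration by parts gives $\E[e^{itG}\mathcal NG]=it\,\E[e^{itG}\|\mathcal DG\|^2]$. Hence $|\phi'(t)+t\varsigma^2\phi(t)|\le C_0\lambda^{-1/2}+o(1)$ on $[0,1]$, and so
\[
|\phi(1)-e^{-\varsigma^2/2}|\le C_0\lambda^{-1/2}+o(1).
\]
Finally, $1-\chi(y)\le|y|/L$. So $\sum c_j\Phi_j^{X,P}$ is within $O(1/L)$ of $\Phi$ in $L^2$, under the laws of both $p$ and $W$. By \eqref{eq:iso} and \eqref{eq:elem}, the error in \eqref{eq:goal} is asymptotically $O(\lambda^{-1/2}+L^{-1})$. Let $\lambda,L\to\infty$.
\end{proof}

\section{The regime of geometric optics}\label{sec:rays}

Throughout this section, $\Lambda$ is a parameter such that
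\begin{equation}\label{eq:Lambda}
\Lambda\to\infty,\qquad\Lambda\ge e^{1/\eps},\qquad\log\Lambda=o(\log(1/\eta)).
\end{equation}
Any power of $\Lambda$ is then negligible against any positive power of $\eta$. Let $M=\eta^{-1/(4d+12)}$ and $\psi\in C_c^\infty(\Rm^d)$. Let $X$ be uniformly distributed in the unit ball and independent of $B$.

Take a time $t_\star\to0$ and place the source $\psi(\eps\cdot)$ at time $t_\star-M^2\eta^2$, extending $B$ to negative times if necessary. Propagate it with $\omega=1$ and with the translations that define $U_j$, and let $F_j$ be the value of the resulting wave at $(1,X/\eps)$. The increment of $B$ over the first layer $[t_\star-M^2\eta^2,t_\star]$ is $M\eta B'$, where $B'$ has covariance $R$. It is independent of the $\sigma$-field $\mathcal G$ generated by $X$ and the noise in $[t_\star,1]$.

\subsection{Expansion over rays}

The ray issued from $y$ and its action are defined for $t\ge t_\star$ by
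\[
\dd\sx=\frac\spp\eps\dd t,\qquad\dd\spp=\nabla B(\dd t,\sx),\qquad\dd\mathsf S=\frac{|\spp|^2}{2\eps}\dd t+B(\dd t,\sx),\qquad(\sx,\spp,\mathsf S)(t_\star)=(y,0,0).
\]
They depend smoothly on the initial conditions \cite{Kunita}. Their derivatives solve a triangular system of linear equations, with drift coefficients $O(1/\eps)$ and noise coefficients $O(1)$. By Gr\"onwall's lemma, each moment of each derivative of $(\sx,\spp)$ is at most $\Lambda^C$. We write $J=\partial_y\sx_1$.

\begin{lemma}\label{lem:rays}
On a $\mathcal G$-measurable event of probability tending to $1$, there are a $\mathcal G$-measurable finite set $\mathcal R\subset\{y:\sx_1(y)=X/\eps\}$ and $\mathcal G$-measurable amplitudes $A_y$ such that
\[
F_j-\sum_{y\in\mathcal R}A_y\,e_j(\spp(y))\,e^{i\mathsf S_1(y)/\eta}e^{iMB'(y)}\to0\qquad\text{in probability}.
\]
The number of points of $\mathcal R$, their inverse mutual distances and the $|A_y|$ are at most $\Lambda^C$. For given $(\eps,\Lambda,t_\star)$, the event, the set $\mathcal R$ and the amplitudes do not depend on $\eta$.
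\end{lemma}

\begin{proof}
We may discard errors that tend to $0$ in probability in $L^1(\dd x)$ or $L^2(\dd x)$, since the wave is evaluated at the random point $X/\eps$.

\emph{The first layer.} Let $\varphi_t$ solve \eqref{eq:norm} without the Laplacian in the first layer, so that $\varphi:=\varphi_{t_\star}=e^{iMB'}\psi(\eps\cdot)$. By unitarity, $\|u(t_\star)-\varphi\|_2\le\frac\eta{2\eps}\int\|\Delta\varphi_t\|_2\dd t$, which has mean at most $\Lambda^C\eta^3M^4$. At a further cost $\Lambda^CM\sqrt\eta$, we replace $\varphi$ by
\[
\int\varphi(y)\,\eta^{-d/2}w_\star\big((x-y)/\sqrt\eta\big)\dd y,\qquad w_\star(\xi)=(2\pi)^{-d/2}e^{-|\xi|^2/2}.
\]

\emph{Wave packets.} Let $\Theta(x,y)=\mathsf S_1(y)+\spp_1(y)\cdot(x-\sx_1(y))$. Substitution in the Stratonovich form of \eqref{eq:norm} shows that the packet centered at $y$ evolves exactly into
\[
\eta^{-d/2}e_j(\spp(y))\,e^{i\Theta(x,y)/\eta}\,w^\eta_y\big(1,(x-\sx_1(y))/\sqrt\eta\big).
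\]
The profile $w^\eta$ starts from $w_\star$, is translated by $\sqrt\eta\,\tau_{j,n}$ at time $t_n$, and otherwise solves
\[
\dd w=\frac i{2\eps}\Delta w\,\dd t+iw\circ\int\phi^\eta_k(\xi)\,e^{ik\cdot\sx_t}\hat B(\dd t,\dd k),\qquad\phi_k^\eta=\frac{e^{i\sqrt\eta\,k\cdot\xi}-1-i\sqrt\eta\,k\cdot\xi}\eta .
\]
The noise $e^{ik\cdot\sx_t}\hat B(\dd t,\dd k)$ has the same law as $\hat B$. Let $w^0$ solve the same equation with $\phi_k^0=-\frac12(k\cdot\xi)^2$ and without translations. Uniformly in $\eta\in[0,1]$, and with $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$,
\[
|\partial^\gamma\phi_k^\eta|\le C_\gamma\langle k\rangle^{|\gamma|+2}\langle\xi\rangle^{(2-|\gamma|)_+},\qquad|\phi^\eta_k-\phi_k^0|\le\sqrt\eta\,|k|^3|\xi|^3 .
\]
Let $\|w\|_{(n)}^2$ be the sum of $\|\xi^{\gamma}\partial^{\gamma'}w\|_2^2$ over $|\gamma|+|\gamma'|\le n$. It\^o's formula for this quantity involves only the commutators of $\xi^\gamma\partial^{\gamma'}$ with $\Delta$, and its single and double commutators with $\phi^\eta_k$. Each is bounded by $\|\cdot\|_{(n)}$, up to powers of $\langle k\rangle$. So $\frac{\dd}{\dd t}\E\|w\|_{(n)}^2\le C_n\eps^{-1}\E\|w\|_{(n)}^2$, and $\E\|w\|_{(n)}^2\le\Lambda^{C_n}$ for both $w^\eta$ and $w^0$. Between translations,
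\[
\frac\dd{\dd t}\E\|w^\eta-w^0\|_2^2=\re\E\iint|\phi^\eta_k-\phi_k^0|^2w^\eta w^{0*}\varpi(k)\dd k\dd\xi\le\eta\Lambda^C .
\]
Each translation adds at most $C\sqrt\eta\|\nabla w^0\|_2$ to $\|w^\eta-w^0\|_2$. The inequality $\|w\|_1^2\le C\|w\|_2\|w\|_{(2d)}$ now gives $\E\|w^\eta-w^0\|_1\le\eta^{1/4}\Lambda^C$. After integration in $y$, the error made in replacing $w^\eta$ by $w^0$ vanishes in $L^1(\dd x)$. Thus, with $x=X/\eps$ and up to $o(1)$ in probability,
\begin{equation}\label{eq:beams}
F_j=\eta^{-d/2}\int\varphi(y)e_j(\spp(y))\,e^{i\Theta(x,y)/\eta}\,w^0_y\big(1,(x-\sx_1(y))/\sqrt\eta\big)\dd y .
\end{equation}
The limiting profile is explicit:
\[
w^0=(2\pi)^{-d/2}(\det\mathsf Q)^{-1/2}e^{\frac i2\xi^\top\mathsf P\mathsf Q^{-1}\xi},
\]
where $(\mathsf Q,\mathsf P)$ solves the linearized ray equations with initial value $(\mathbb I,i\mathbb I)$. The conserved identity $\mathsf Q^*\mathsf P-\mathsf P^*\mathsf Q=2i\mathbb I$ gives $\operatorname{Im}\mathsf P\mathsf Q^{-1}=(\mathsf Q\mathsf Q^*)^{-1}$ and $\|\mathsf Q^{-1}\|\le\|\mathsf P\|$.

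\emph{Summation.} Let $\mathcal Y$ be a ball of radius $C/\eps$ containing the $2$-neighborhood of the support of $\varphi$. By Sobolev embedding and Markov's inequality, with probability tending to $1$, the matrices $\mathsf Q,\mathsf P$ and the $y$-derivatives of orders $1$ to $3$ of $\sx_1,\spp_{t_n},\mathsf Q,\mathsf P$ are bounded by $\Lambda^C$ on $\mathcal Y$. Likewise $|\nabla B'|\le\Lambda$ on $\mathcal Y$ with probability tending to $1$.

Cover $\mathcal Y$ by cubes of side $\delta$. If a cube meets $\{|\det J|\le\delta\}$, Taylor's formula shows that the $\delta^2$-neighborhood of its image under $\sx_1$ has volume at most $\Lambda^C\delta^{d+1}$. The total volume of these neighborhoods is at most $\Lambda^C\delta$. Take for $\delta$ a large negative power of $\Lambda$. With probability tending to $1$, $x$ lies in none of them. Then $\|J^{-1}\|\le\Lambda^C$ at every $y\in\mathcal Y$ with $|\sx_1(y)-x|\le\delta^2$.

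Let $\mathcal R$ be the set of preimages of $x$ within distance $1$ of the support of $\varphi$. By the inverse function theorem, its points are $\Lambda^{-C}$-separated, so there are at most $\Lambda^C$ of them. By the same theorem, any point of the support with $|\sx_1-x|\le M\sqrt\eta$ is within $\Lambda^CM\sqrt\eta$ of $\mathcal R$. The other points contribute at most $\eta^{-C}e^{-M^2\Lambda^{-C}}$ to \eqref{eq:beams}.

Near $y\in\mathcal R$, use the integration variable $y+\sqrt\eta\,y'$, with $|y'|\le\Lambda^CM$. The ray equations give $\nabla_y\mathsf S_1=J^\top\spp_1$. Hence $\nabla_y\Theta=(\partial_y\spp_1)^\top(x-\sx_1)$, which vanishes on $\mathcal R$. Expand $\Theta$ to second order and $\sx_1$ to first order, and freeze $\varphi$, $e_j(\spp)$, $\mathsf Q$ and $\mathsf P$ at $y$. The total error is at most $\Lambda^C\sqrt\eta\,M^{d+3}=\Lambda^C\eta^{1/4}$. Extending the Gaussian integral to $\Rm^d$ gives the lemma, with
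\[
A_y=\psi(\eps y)\int e^{\frac i2y'^\top\nabla_y^2\Theta(x,y)y'}\,w_y^0(1,-J(y)y')\dd y' .\qedhere
\]
\end{proof}

\subsection{Independent phases and proof of Theorem \ref{thm:path}}

On the event of Lemma \ref{lem:rays}, let $Z_y=A_y\sum_jc_je_j(\spp(y))$ and $G^\sharp=\re\sum_{y\in\mathcal R}Z_ye^{i\vartheta_y}$, where the $\vartheta_y$ are independent uniform phases. Set $G^\sharp=0$ off that event. The law of $G^\sharp$ does not involve $\eta$.

\begin{lemma}\label{lem:phases}
With $G=\re\sum_jc_jF_j$, we have $\E e^{iG}-\E e^{iG^\sharp}\to0$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_n$ be distinct points of $\mathcal R$, and let $\nu_1,\dots,\nu_n$ be nonzero integers. Choose a Schwartz function $\phi_0$ with $\phi_0(0)=1$ and with Fourier transform supported in the ball $\mathsf B$ on which $\varpi\ge c$. The function
\[
\phi(y)=\phi_0(y-y_1)\prod_{l\ge2}\frac{(y-y_l)\cdot(y_1-y_l)}{|y_1-y_l|^2}
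\]
also has its Fourier transform supported in $\mathsf B$. It equals $1$ at $y_1$, vanishes at the other $y_l$, and satisfies $\|\phi\|_2\le\Lambda^{C_n}$. By the Cauchy-Schwarz inequality,
\[
\operatorname{Var}\Big(\sum_l\nu_lB'(y_l)\,\Big|\,\mathcal G\Big)\ge c\int_{\mathsf B}\Big|\sum_l\nu_le^{ik\cdot y_l}\Big|^2\dd k\ge\frac{c\,\nu_1^2}{\|\phi\|_2^2}\ge\Lambda^{-C_n}.
\]
Let $G'=\re\sum_yZ_ye^{i\mathsf S_1(y)/\eta+iMB'(y)}$, so that $G-G'\to0$ in probability. Expand $\E[G'^n|\mathcal G]$. The terms in which all phases cancel add up to $\E[(G^\sharp)^n|\mathcal G]$. By the variance bound, the others add up to at most $\Lambda^{C_n}\exp(-M^2\Lambda^{-C_n})$, which tends to $0$.

Let $\varsigma^2=\sum_y|Z_y|^2$. The second and fourth conditional moments of $G'$ are $\varsigma^2/2+o(1)$ and $O(\varsigma^4)+o(1)$. Since $G$ is bounded in $L^2$, the Paley-Zygmund inequality shows that $\varsigma$ is tight. On $\{\varsigma\le K\}$, the conditional moments of $G^\sharp$ satisfy $\E[(G^\sharp)^{2n}|\mathcal G]\le(CK^2n)^n$. Expanding both characteristic functions to a large fixed order ends the proof.
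\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
By section \ref{sec:fourth} and a subsequence argument, it remains to prove \eqref{eq:goal} when $\log(1/\eta)>\eps^{-2}$. Let $\Lambda=e^{1/\eps}$ and $t_\star=M^2\eta^2$, so that the source is at time $0$. Apply Lemma \ref{lem:phases} twice, with the same $(\eps,\Lambda,t_\star)$: once with $\eta$, and once with $\eta'=\exp(-\eps^{-3/2})$. Both satisfy \eqref{eq:Lambda} and lead to the same $G^\sharp$. So the two values of $\E e^{iG}$ differ by $o(1)$.

The second system has length $1+o(1)$ and satisfies \eqref{eq:range}, also after rescaling to length $1$. Theorem \ref{thm:path} is known for it. By \eqref{eq:elem}, for each $X$, its variable $G$ converges in law to $\re\cW(\psi(X-\bar W)\Phi)$. Now take $\psi=\psi_0(\cdot/L)$ with $\psi_0(0)=1$. For $|X|\le1$, the functional $\psi(X-\bar p)\Phi$ is within $O(1/L)$ of $\Phi$ in $L^2$. By \eqref{eq:iso} and \eqref{eq:elem}, applied to the first system, the error in \eqref{eq:goal} is asymptotically $O(1/L)$. Let $L\to\infty$.
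\end{proof}

\section{Tightness of the field and optimality}\label{sec:tight}

\subsection{Tightness and proof of Theorem \ref{thm:main}}

Fix $H>0$. For $|h|\le H$, consider the adapted process
\[
\hat\upsilon=e^{-i\sqrt{\eps/\eta}\,(\beta^\eps(h)-\beta^\eps(-H))}\upsilon^\eps .
\]
With $\omega=1+\hbar\Omega$, It\^o's formula gives
\begin{equation}\label{eq:h}
\dd\hat\upsilon=\frac i{2\omega}\Delta_x\hat\upsilon\,\dd h-\frac12\mathsf c\,\hat\upsilon\,\dd h+i\sqrt{\frac\eps\eta}\,\hat\upsilon\int\mathsf m_k\,\hat B_1(\dd h,\dd k),
\end{equation}
where $\mathsf m_k=\omega e^{i\eta k\cdot x}-1$ and $\mathsf c=\frac\eps\eta\int|\mathsf m_k|^2\varpi(k)\dd k$, and where $\hat B_1$ is a rescaled and shifted noise with the same law as $\hat B$. On compact sets, $\mathsf m_k$ and its derivatives in $(x,\Omega)$ are $O(\eta\langle k\rangle^C)$.

Let $\mathcal H$ be the Sobolev space $H^n$ of a ball in the variables $(x,\Omega,\kappa)$. The second term in \eqref{eq:h} has norm at most $C\hbar\|\hat\upsilon\|_{\mathcal H}$. The martingale $\mathsf M$ formed by the last term has bracket density at most $C\hbar\|\hat\upsilon\|^2_{\mathcal H}$. Lemma \ref{lem:rep} bounds $\E\|\hat\upsilon(h)\|_{\mathcal H}^2$ for every $n$. So $\hat\upsilon-\mathsf M$ is bounded in mean square in $H^1([-H,H];\mathcal H)\subset C^{0,1/2}([-H,H];\mathcal H)$. By Doob's inequality, $\sup_h\|\hat\upsilon\|_{\mathcal H}$ is then tight.

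Stop the process when this norm reaches $K$. The Burkholder-Davis-Gundy inequality gives, for the stopped martingale and every $l\geq1$,
\[
\E\|\mathsf M(h)-\mathsf M(h')\|_{\mathcal H}^{2l}\le C_l(\hbar K^2|h-h'|)^l .
\]
By Kolmogorov's criterion, $\mathsf M\to0$ in probability in $C^{0,\alpha}([-H,H];\mathcal H)$ for every $\alpha<\frac12$. The ball, $n$ and $\alpha$ are arbitrary, so compact embeddings show that $\hat\upsilon$ is tight in $\mathcal C^\alpha$ restricted to $|h|\le H$.

Every limit point solves $\partial_h\hat\upsilon=\frac i2\Delta_x\hat\upsilon$. By Fatou's lemma, its second moment is bounded uniformly in $x$. It is thus almost surely a tempered solution, and is determined by its value at $h=-H$. By Lemma \ref{lem:rep}, Theorem \ref{thm:path} and circularity, that value has the law of $\upsilon(0,\cdot)$. The process $\upsilon$ solves the same equation and is stationary in $h$. Hence the limit point has the law of $\upsilon$.

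Finally, $\hat\upsilon(-H)$ is independent of $\beta^\eps|_{[-H,H]}$, and therefore of the pair formed by this path and $Z=e^{-i\sqrt{\eps/\eta}\,\beta^\eps(-H)}$. Along any subsequence on which $(\hat\upsilon,\beta^\eps,Z)$ converges, the limit of $\hat\upsilon$ is thus independent of the limit of $(\beta^\eps,Z)$. Since $\tilde\upsilon^\eps=Z\hat\upsilon$ and $\upsilon$ is circular, $(\tilde\upsilon^\eps,\beta^\eps)\Rightarrow(\upsilon,\beta)$ with independent components. The last assertion of the theorem follows by continuous mapping. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

The conditions are sufficient by Theorem \ref{thm:main}. Conversely, in both (i) and (ii), the finite dimensional distributions of $F(x)=\upsilon^\eps(0,x;0,0)$ converge to those of $\upsilon(0,x;0,0)$. We have $\E|F(0)|^2=1$ and $|\E F(0)|=e^{-1/2\eta^2}$. The means must converge to $0$, so $\eta\to0$.

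Suppose that $\eps\to\eps_0>0$ along a subsequence. Fix a unit vector $\mathsf e$, and let $\mathsf H_n$ be the determinant of the matrix $(F((j+l)\mathsf e))_{0\le j,l\le n}$. Apply Lemma \ref{lem:rays} with $\Lambda=\log(1/\eta)$, $t_\star=M^2\eta^2$, $\psi=\psi_0(\cdot/L)$ and $e_j(p)=e^{ij\mathsf e\cdot p(1)}$. By the area formula and stationarity, the expected number of solutions of $\sx_1(y)=X/\eps$ is $\E|\det J|$. This is bounded in terms of $\eps_0$ alone. So there is $n$, independent of $L$, such that $\#\mathcal R\le n$ with probability at least $\frac12$. On that event, the sum in Lemma \ref{lem:rays} is a combination of at most $n$ geometric sequences in $j$, and its Hankel determinant of size $n+1$ vanishes.

By \eqref{eq:iso} and \eqref{eq:elem}, the vector $(F_j)$ has the law of a vector within $O(1/L)+o(1)$ of $(F(j\mathsf e))$ in $L^2$, up to a common phase. Letting $L\to\infty$, we see that $\mathsf H_n$ vanishes with probability at least $\frac12$ under the limiting law. This is impossible, since $(\upsilon(0,j\mathsf e;0,0))_{0\le j\le2n}$ is a nondegenerate Gaussian vector and $\mathsf H_n$ is a nonzero polynomial. Hence $\eps\to0$, which proves (i).

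In (ii), $|\upsilon^\eps(h,0;0,0)|^2$ converges in law and has the same mean as its limit. It is therefore uniformly integrable, and covariances converge. Conditioning on the noise up to time $1$ and using \eqref{eq:iso},
\[
\E\,\upsilon^\eps(1,0;0,0)\upsilon^\eps(0,0;0,0)^*=e^{-\eps/2\eta}\,\bE\,e^{-\frac i2|p(1)+\eta\sk_0|^2}.
\]
The last factor tends to $\det(\mathbb I+i\Sigma)^{-1/2}\ne0$, which is the corresponding covariance of $\upsilon$. So $\eps/\eta\to0$. \qed

\appendix
\section{Appendix: proof of Lemma \ref{lem:diss}}

Let $f_t=S_tf$. Write $\partial_kf=f(\rho,v+\eta k)-f(\rho,v)$ and
\[
\cE(f,g)=\frac1{2\eta^2}\int q\,\partial_kf\,(\partial_kg)^*\dd k\dd\rho\dd v,\qquad\cE(f)=\cE(f,f).
\]
Then $\frac\dd{\dd t}\|f_t\|_2^2=-2\cE(f_t)$. With $\tilde f$ the unitary Fourier transform in $v$, \eqref{eq:q} gives
\begin{equation}\label{eq:E}
\cE(f)\asymp\int a(\rho)^2\min(|\tau|,\eta^{-1})^2|\tilde f(\rho,\tau)|^2\dd\rho\dd\tau .
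\end{equation}
Set $E=\|f\|_2^2$, $\mathsf D=\int_0^1\cE(f_t)\dd t=\frac12(E-\|f_1\|_2^2)$, and $[A]=\int_0^1\int_A|f_t|^2$ for $A\subset\Rm^{2d}$.

Let $\varphi(\rho,v)$ be real and bounded, with $v\cdot\nabla_\rho\varphi$ bounded. Then
\[
\frac\dd{\dd t}\int\varphi|f_t|^2=\int(v\cdot\nabla_\rho\varphi)|f_t|^2-2\re\cE(f_t,\varphi f_t).
\]
Since $\partial_k(\varphi f)=\varphi(\rho,v+\eta k)\partial_kf+f\partial_k\varphi$ and $\mathsf D\le E/2$, it follows that
\begin{equation}\label{eq:mult}
\int_0^1\!\!\int(v\cdot\nabla_\rho\varphi)|f_t|^2\le C\big(\|\varphi\|_\infty+\gamma_\varphi\big)E,\qquad\gamma_\varphi=\sup_\rho a(\rho)\min\Big(\operatorname{Lip}_v\varphi(\rho,\cdot),\frac{\sup_v|\varphi(\rho,v)|}\eta\Big).
\end{equation}
Let $\chi_0$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on the unit ball and supported in the ball of radius $2$. Let $0<\sigma\le1\le L$, and assume $\eps\le1/L$ and $\eta\le1$. The constants $C$ below do not depend on $\sigma$, $L$ or $K$. Steps 1 to 3 show that little of the $L^2$ norm stays in the region where $a<1$. They are not needed in the nondegenerate case.

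\emph{Step 1: very small $\rho$.} Take
\[
\varphi=\frac{\sigma\hbar\,\rho\cdot v}{|v|^2(|\rho|^2+\sigma^2\hbar^2)^{1/2}}\,\chi_0(\rho/\hbar)\one_{|v|\ge\hbar}.
\]
Then $|\varphi|\le\sigma$, and $\gamma_\varphi\le2\sigma$ because $a\le2\eta$ on the support. Differentiating,
\[
v\cdot\nabla_\rho\varphi\ge\Big(\frac{\sigma^3\hbar^3\,\chi_0(\rho/\hbar)}{(|\rho|^2+\sigma^2\hbar^2)^{3/2}}-C\sigma\Big)\one_{|v|\ge\hbar}\ge\frac13\one_{|\rho|\le\sigma\hbar,\,|v|\ge\hbar}-C\sigma .
\]
The set $\{|\rho|,|v|\le\hbar\}$ has volume $C\hbar^{2d}$. So \eqref{eq:mult} gives
\[
[\,|\rho|\le\sigma\hbar\,]\le C\sigma E+C\hbar^{2d}\|f\|_\infty^2 .
\]

\emph{Step 2: small velocities.} Fix $\rho$ with $|\rho|>\sigma\hbar$, so that $a\ge\sigma\eta$. Split $f_t(\rho,\cdot)$ into the frequencies $|\tau|\le\sigma/a$ and $|\tau|>\sigma/a$. By the Cauchy-Schwarz inequality, the first part has squared norm at most $C(L\sigma)^d\|f_t(\rho,\cdot)\|_2^2$ on $\{|v|\le La\}$. For the second part, the weight in \eqref{eq:E} is at least $\sigma^2$. Combined with Step 1, this gives
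\[
[\,|v|\le La\,]\le C\big(\sigma+(L\sigma)^d\big)E+C\sigma^{-2}\mathsf D+C\hbar^{2d}\|f\|_\infty^2 .
\]

\emph{Step 3: the region $|\rho|\le\eps$.} Take
\[
\varphi=\frac{L\,\rho\cdot v}{\sqrt N\sqrt{N+L^2|\rho|^2}},\qquad N=|v|^2+a(\rho)^2 .
\]
Then $|\varphi|\le1$ and $|\nabla_v\varphi|\le3/\sqrt N\le3/a$, so $\gamma_\varphi\le3$. We also have $|\partial_N\varphi|\le|\varphi|/N\le L|\rho||v|/N^2$ and $|v\cdot\nabla_\rho N|\le2a^2|v|/|\rho|$. Therefore
\[
v\cdot\nabla_\rho\varphi\ge\frac{L|v|^2\sqrt N}{(N+L^2|\rho|^2)^{3/2}}-\frac{2La^2}N\ge\frac L3\one_{|\rho|\le\eps}-\frac{3La^2}N .
\]
In the last step we used that $L|\rho|\le a\le\sqrt N$ when $|\rho|\le\eps$. Since $a^2/N\le L^{-2}+\one_{|v|\le La}$, \eqref{eq:mult} yields
\[
[\,|\rho|\le\eps\,]\le CE/L+C[\,|v|\le La\,].
\]

\emph{Step 4: high frequencies.} Let $\hat f_t(\zeta,\tau)$ be the unitary Fourier transform in $(\rho,v)$. As $a=1$ for $|\rho|\ge\eps$, \eqref{eq:E} gives
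\begin{equation}\label{eq:tau}
\int_0^1\|\one_{|\tau|\ge1}\hat f_t\|_2^2\dd t\le[\,|\rho|\le\eps\,]+C\mathsf D .
\end{equation}
In the nondegenerate case the first term on the right is absent. Take the Fourier multiplier
\[
\phi=-\frac{\tau\cdot\zeta}{|\zeta|^2}\,\chi_0(\tau)\one_{|\zeta|\ge K}.
\]
It satisfies $|\phi|\le2/K$ and $-\zeta\cdot\nabla_\tau\phi\ge\one_{|\zeta|\ge K}-C\one_{|\tau|\ge1}$. By \eqref{eq:E}, $\cE(\phi(D)f_t)\le CE/K^2$. Integrating the identity
\[
\frac\dd{\dd t}\int\phi|\hat f_t|^2=-\int(\zeta\cdot\nabla_\tau\phi)|\hat f_t|^2-2\re\cE(f_t,\phi(D)f_t)
\]
over $[0,1]$, we obtain
\[
\int_0^1\|\one_{|\zeta|\ge K}\hat f_t\|_2^2\dd t\le CE/K+C\int_0^1\|\one_{|\tau|\ge1}\hat f_t\|_2^2\dd t .
\]
Together with \eqref{eq:tau} and Steps 2 and 3, this shows that for $K\ge1$,
\[
\int_0^1\|(1-\Pi_K)f_t\|_2^2\dd t\le C\Big(\frac1K+\frac1L+\sigma+(L\sigma)^d\Big)E+C\sigma^{-2}\mathsf D+C\hbar^{2d}\|f\|_\infty^2 .
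\]
Choose $L$ large, then $\sigma$ small, and then $K\ge L$ large. \qed

\begin{thebibliography}{99}
\bibitem{BKR03} G. Bal, T. Komorowski, and L. Ryzhik, \emph{Self-averaging of Wigner transforms in random media}, Comm. Math. Phys., 242 (2003).
\bibitem{BKR11} G. Bal, T. Komorowski, and L. Ryzhik, \emph{Asymptotics of the solutions of the random Schr\"odinger equation}, Arch. Ration. Mech. Anal., 200 (2011).
\bibitem{BN24} G. Bal and A. Nair, \emph{Complex Gaussianity of long-distance random wave processes}, arXiv:2402.17107.
\bibitem{BNpar} G. Bal and A. Nair, \emph{Long distance propagation of wave beams in paraxial regime}, arXiv:2409.09514.
\bibitem{BN25} G. Bal and A. Nair, \emph{Complex Gaussianity and spatio-frequential memory effect of random wave processes}, arXiv:2510.09402.
\bibitem{Berry} M. V. Berry, \emph{Focusing and twinkling: critical exponents from catastrophes in non-Gaussian random short waves}, J. Phys. A, 10 (1977).
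\bibitem{BDMMS} E. Bouin, J. Dolbeault, S. Mischler, C. Mouhot, and C. Schmeiser, \emph{Hypocoercivity without confinement}, Pure Appl. Anal., 2 (2020).
\bibitem{Dashen} R. Dashen, \emph{Path integrals for waves in random media}, J. Math. Phys., 20 (1979).
\bibitem{DP} D. A. Dawson and G. C. Papanicolaou, \emph{A random wave process}, Appl. Math. Optim., 12 (1984).
\bibitem{GS09} J. Garnier and K. S{\o}lna, \emph{Coupled paraxial wave equations in random media in the white-noise regime}, Ann. Appl. Probab., 19 (2009).
\bibitem{GS16} J. Garnier and K. S{\o}lna, \emph{Fourth-moment analysis for wave propagation in the white-noise paraxial regime}, Arch. Ration. Mech. Anal., 220 (2016).
\bibitem{GS23} J. Garnier and K. S{\o}lna, \emph{Speckle memory effect in the frequency domain and stability in time-reversal experiments}, Multiscale Model. Simul., 21 (2023).
\bibitem{GK} Y. Gu and T. Komorowski, \emph{Gaussian fluctuations from random Schr\"odinger equation}, Comm. Partial Differential Equations, 46 (2021).
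\bibitem{Hag} G. A. Hagedorn, \emph{Semiclassical quantum mechanics I. The $\hbar\to0$ limit for coherent states}, Comm. Math. Phys., 71 (1980).
\bibitem{IR} M. Ingremeau and A. Rivera, \emph{How Lagrangian states evolve into random waves}, arXiv:2011.02943.
\bibitem{IV} M. Ingremeau and M. Vogel, \emph{Emergence of Gaussian fields in noisy quantum chaotic dynamics}, arXiv:2306.11617.
\bibitem{Kunita} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.
\bibitem{Meckes} E. Meckes, \emph{On the approximate normality of eigenfunctions of the Laplacian}, Trans. Amer. Math. Soc., 361 (2009).
\bibitem{Nash} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math., 80 (1958).
\bibitem{NP} I. Nourdin and G. Peccati, \emph{Normal Approximations with Malliavin Calculus}, Cambridge University Press, 2012.
\bibitem{Osn} G. Osnabrugge, R. Horstmeyer, I. N. Papadopoulos, B. Judkewitz, and I. M. Vellekoop, \emph{Generalized optical memory effect}, Optica, 4 (2017).
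\bibitem{PRS} G. Papanicolaou, L. Ryzhik, and K. S{\o}lna, \emph{Self-averaging from lateral diversity in the It\^o-Schr\"odinger equation}, Multiscale Model. Simul., 6 (2007).
\bibitem{Zhu} L. Zhu et al., \emph{Chromato-axial memory effect through a forward-scattering slab}, Optica, 7 (2020).
\end{thebibliography}

\end{document}
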